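\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pth}{p_{\rm th}}
\newcommand{\ef}{e^{\rm f}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Heat-conducting reactive gas mixtures]{Heat-conducting reactive gas mixtures with Maxwell-Stefan diffusion: global weak solutions, weak-strong uniqueness and exponential relaxation}
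\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations of a viscous, compressible, heat-conducting and reacting gas mixture in a bounded three-dimensional domain. The number of species and their molar masses are arbitrary. Diffusion is of Maxwell-Stefan type, with pressure diffusion and the Soret and Dufour effects, and the Onsager matrix degenerates in the natural way when a species vanishes. We prove that global weak solutions exist for all data of finite energy and entropy, and that they coincide with a positive strong solution as long as it exists. Without reactions, or with a unique non-degenerate positive chemical equilibrium, every weak solution converges exponentially to equilibrium. Vacuum is allowed, and neither Bresch-Desjardins viscosities nor a singular pressure are used. As in the theory for a single gas, the pressure has a radiative part and a cold part with exponent $\gamma>3/2$. For unequal molar masses, the diffusion law has to be modified in an arbitrarily small neighbourhood of the vacuum.
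\end{abstract}

\maketitle

\section{Introduction: The Maxwell-Stefan Navier-Stokes-Fourier equations for a reactive gas mixture}

A gas composed of $N\geq2$ species with molar masses $m_1,\ldots,m_N>0$ is described by the partial mass densities $\rho=(\rho_1,\ldots,\rho_N)$, the barycentric velocity $v$ and the temperature $\theta$. We write $\varrho=\sum_i\rho_i$ and $y=\rho/\varrho$. The balances of mass, momentum and energy are
\begin{align}
\partial_t\rho_i+\divv(\rho_iv+J^i)&=r_i\quad\text{for } i=1,\ldots,N,\label{mass}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\St)+\nabla p&=0,\label{momentum}\\
\partial_t(\varrho e+\tfrac12\varrho|v|^2)+\divv\big((\varrho e+\tfrac12\varrho|v|^2+p)v-\St v+J^{\rm h}\big)&=0.\label{energy}
\end{align}
Here $r=r(\rho,\theta)$ are the chemical production rates and $J^{\rm h}$ is the heat flux. The viscous stress is $\St=2\eta(\theta)\mathbb D_0v+\eta_b(\theta)\divv v\,I$, where $\mathbb D_0v$ is the trace-free symmetric gradient.

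Each species is a thermally perfect gas with heat capacity $c_i(\theta)$ and formation energy $\ef_i\in\R$. The gas constant is set to one. Let $e_i(\theta)=\int_0^\theta c_i$, and let $s_i(\theta)$ be any primitive of $c_i(\theta)/\theta$. We include radiation with a constant $a>0$, and a cold pressure $p_c(\varrho)$ with potential $H(\varrho)=\varrho\int_1^\varrho p_c(s)s^{-2}ds$. The pressure, the internal energy density and the entropy density are
\begin{equation}\label{thermo}
\begin{gathered}
p=\pth+p_c(\varrho),\qquad \pth=\theta\sum_i\frac{\rho_i}{m_i}+\frac a3\theta^4,\\
\varrho e=E+\ef\cdot\rho+H(\varrho),\qquad E=\sum_i\rho_ie_i(\theta)+a\theta^4,\\
S=\sum_i\rho_i\Big(s_i(\theta)-\frac{\ln\rho_i-1}{m_i}\Big)+\frac{4a}3\theta^3 .
\end{gathered}
\end{equation}
The chemical potentials are
\[
\mu_i=\theta z_i+\ef_i+H'(\varrho),\qquad z_i=\frac{\ln\rho_i}{m_i}-s_i(\theta)+\frac{e_i(\theta)}\theta ,
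\]
and the Gibbs relations hold:
\begin{equation}\label{gibbs}
d(\varrho e)=\theta\,dS+\mu\cdot d\rho,\qquad p=\theta S+\mu\cdot\rho-\varrho e,\qquad dp=S\,d\theta+\rho\cdot d\mu .
\end{equation}

Diffusion is driven by the forces $X_i=m_i^{-1}\nabla\ln\rho_i+\tau_i(\rho,\theta)\nabla\ln\theta$. With friction coefficients $f_{ik}=f_{ki}>0$, the Maxwell-Stefan equations read
\begin{equation}\label{MS}
\sum_{k\ne i}f_{ik}\,(y_kJ^i-y_iJ^k)=-\rho_i\Big(X_i-\sum_ky_kX_k\Big),\qquad\sum_iJ^i=0 .
\end{equation}
For $\tau_i=1/m_i$ the right-hand side equals $-\theta^{-1}(\nabla p_i-y_i\nabla\sum_kp_k)$, where $p_i=\theta\rho_i/m_i$. Pressure diffusion is thus included. The deviations $m_i\tau_i-1$ describe thermal diffusion, see \cite{Gio}. We work with the solved form of \eqref{MS} (Lemma \ref{lemMS}) and the associated heat flux,
\begin{equation}\label{fluxes}
J=-M(\rho,\theta)X,\qquad J^{\rm h}=-\kappa(\rho,\theta)\nabla\theta+\sum_i(\ef_i+e_i+\theta\tau_i)J^i .
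\end{equation}
The Onsager matrix $M$ is symmetric and positive semi-definite, and it annihilates $1^N=(1,\ldots,1)$. For positive regular solutions, \eqref{energy} is equivalent to the entropy balance
\begin{equation}\label{entropy}
\begin{gathered}
\partial_tS+\divv(Sv+\Phi)=\sigma,\qquad \Phi=-\kappa\nabla\ln\theta+\sum_i\Big(\tau_i+s_i-\frac{\ln\rho_i}{m_i}\Big)J^i,\\
\sigma=\frac{\St:\nabla v}\theta+\zeta+\zeta_r,\qquad\zeta=MX:X+\kappa|\nabla\ln\theta|^2,\qquad\zeta_r=-\frac{r\cdot\mu}\theta .
\end{gathered}
\end{equation}

\textbf{The initial-boundary-value problem.} Let $\Omega\subset\R^3$ be a bounded connected domain of class $C^3$ with outer normal $\nu$. We prescribe
\begin{equation}\label{ibc}
(\rho,\varrho v,\theta)|_{t=0}=(\rho^0,\varrho^0v^0,\theta^0),\qquad v=0,\quad\nu\cdot J^i=0,\quad\nu\cdot J^{\rm h}=0\quad\text{on }\partial\Omega .
\end{equation}
\begin{definition}
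Problem $(P)$ consists of \eqref{mass}--\eqref{thermo}, \eqref{fluxes} and \eqref{ibc}, posed on $\Omega\times(0,\infty)$.
\end{definition}

\textbf{Some notations.} The sets of all states $(\rho,\theta)$, of non-vacuum states and of positive states are
\[
\cO_0=[0,\infty)^N\times(0,\infty),\qquad\cO_1=\cO_0\cap\{\varrho>0\},\qquad\cO=(0,\infty)^{N+1}.
\]
The closed simplex is $\cW=\{w\in[0,1]^N:\sum_iw_i=1\}$. We put $Q_T=\Omega\times(0,T)$ and abbreviate $L^p(0,T;Y(\Omega))$ by $L^pY$. The space of weakly continuous $L^q(\Omega)$-valued functions on $[0,T]$ is $C_wL^q$. The mean value of $f$ over $\Omega$ is $f_\Omega$, and $\cP_Z$ is the orthogonal projection onto a subspace $Z$. For weights $u\in[0,\infty)^N$ we use the quadratic form
\[
V_u(\xi)=\min_{c}\sum_iu_i|\xi_i-c|^2 ,
\]
which is non-decreasing in $u$. Finally, $\Lambda=1+\varrho^{3/2}+\theta^4$.

\section{The main results}

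\subsection{State of the art}

Giovangigli \cite{Gio} proved global existence, uniqueness and asymptotic stability for the equations of multicomponent reactive flow near a constant equilibrium. Local well-posedness in bounded domains is studied in \cite{BD,Dru2}. For a single gas, a large-data theory has been built on the work of Lions \cite{Lio} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. It provides weak solutions of the Navier-Stokes-Fourier system \cite{FN}, weak-strong uniqueness \cite{FN2} and convergence to equilibrium \cite{FP}.

For compressible mixtures, the large-data results are existence theorems, each with a structural restriction.
\begin{itemize}
\item Feireisl, Petzeltov\'a and Trivisa \cite{FPT} use Fick's law and a pressure independent of the composition.
\item Mucha, Pokorn\'y and Zatorska \cite{MPZ} treat a heat-conducting mixture on the torus, for one particular diffusion matrix. They need the viscosity $\eta=\varrho$ and a cold pressure that is singular at $\varrho=0$.
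\item Bul\'\i\v cek, J\"ungel, Pokorn\'y and Zamponi \cite{BJPZ} treat steady heat-conducting flows, and Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} treat unsteady isothermal flows. Both assume that $M$ is uniformly positive on $\{1^N\}^\perp$, which is incompatible with \eqref{MS} when a species becomes dilute. An unsteady sequel to \cite{BJPZ} was announced as in preparation in \cite{Bul}. We are not aware of a written version.
\item Druet \cite{Dru} allows the Maxwell-Stefan degeneracy. He considers isothermal flows without reactions, with $\gamma>3$ and an asymptotic condition on the diffusivities near the vacuum.
\end{itemize}
More is known when the compressible Navier-Stokes equations are removed from the model. Weak-strong uniqueness then holds \cite{HJT,GJ}, and certain Maxwell-Stefan systems have global strong solutions \cite{Bot1,Bot2}.

The present paper gives large-data counterparts of all three parts of Giovangigli's theorem. To our knowledge, weak-strong uniqueness and a rate of relaxation were not known for weak solutions of compressible Navier-Stokes mixtures with Maxwell-Stefan diffusion, even at constant temperature.

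\subsection{The growth conditions}

For $\rho\in[0,\infty)^N\setminus\{0\}$ we define the \emph{normalised composition} $\hat w(\rho)\in\cW$ by
\begin{equation}\label{defw}
\hat w_i(\rho)=\rho_ie^{-m_i\lambda},\qquad\text{where }\lambda\in\R\text{ solves }\sum_i\rho_ie^{-m_i\lambda}=1 .
\end{equation}
This is the state of unit total density with the same differences $\mu_i-\mu_k$ as $\rho$. Up to the normalisation, it is the variable introduced in \cite{Dru}. For equal molar masses, $\hat w=y$.

We assume the following, with positive constants $c,C$.
\begin{itemize}
\item[(A1)] $c_i\in C^1(0,\infty)$ and $c\le c_i\le C$.
\item[(A2)] $p_c\in C^1[0,\infty)\cap C^2(0,\infty)$, $p_c(0)=0$ and $p_c'\geq0$. For some $\gamma>3/2$, the function $\varrho^{1-\gamma}p_c'(\varrho)$ has a positive finite limit at infinity.
\item[(B1)] $\eta,\eta_b\in C^1(0,\infty)$, with $c(1+\theta)\le\eta\le C(1+\theta)$ and $0\le\eta_b\le C(1+\theta)$.
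\item[(B2)] $\kappa\in C(\cO_0)\cap C^2(\cO)$ and $c(1+\theta^3)\le\kappa\le C(1+\theta^3)$. The functions $\tau_i\in C(\cO_1)\cap C^2(\cO)$ are bounded.
\item[(B3)] $M\in C(\cO_1)\cap C^2(\cO)$ is symmetric, and $|M_{ij}|\le C_K\rho_j$ on each compact $K\subset\cO_1$.
\item[(B4)] There are $\beta\in(0,1]$ and a positive continuous function $d$ such that, with $w=\hat w(\rho)$,
\[
\frac{d(\theta)}{1+\varrho}\,V_w(\xi)\le M\xi\cdot\xi\le C(\theta^\beta+\theta)\,V_{w+\rho}(\xi)\qquad\text{for all }\xi\in\R^N .
\]
\item[(C)] $r$ is locally Lipschitz on $\cO_0$, with $\sum_ir_i=0$ and $|r|\le C(1+\varrho^\gamma+\theta^4)$. Moreover $r\cdot\mu\le0$ on $\cO$.
\end{itemize}
We extend $\zeta_r$ to $\cO_0$ by its lower semicontinuous envelope, with values in $[0,\infty]$.

The cold pressure may vanish on any prescribed bounded interval, and $a$ may be arbitrarily small. Condition (C) allows $r=0$. It also allows thermodynamically consistent mass-action kinetics with bounded rate coefficients and reaction orders at most $\gamma$. The next lemma, proved in Section \ref{secMS}, explains (B3) and (B4).

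\begin{lemma}\label{lemMS}
Let $f_{ik}=f_{ki}\in C(\cO_1)\cap C^2(\cO)$ be positive. Then \eqref{MS} is equivalent to $J=-M^{\rm MS}X$, where $M^{\rm MS}$ satisfies {\rm(B3)} and
\begin{equation}\label{MSbounds}
\frac{V_\rho(\xi)}{\max f_{ik}}\le M^{\rm MS}\xi\cdot\xi\le\frac{V_\rho(\xi)}{\min f_{ik}} .
\end{equation}
Let $\underline\varrho>0$, and suppose that $c/(\theta^\beta+\theta)\le f_{ik}\le(1+\varrho)/d(\theta)$ for $\varrho\geq\underline\varrho/2$. Then there is a matrix $M$ that satisfies {\rm(B3), (B4)} and equals $M^{\rm MS}$ for $\varrho\geq\underline\varrho$.
\end{lemma}

Kinetic theory gives $f_{ik}=\varrho\,\theta^{-\beta}F_{ik}(y)$ with $F_{ik}$ smooth and positive on $\cW$. Here $\beta=1/2$ for hard spheres and $\beta=1$ for Maxwell molecules. The lemma applies to these coefficients for every $\underline\varrho>0$, and likewise to $f_{ik}=\theta^{-\beta}F_{ik}(y)$. For equal molar masses, \eqref{MSbounds} shows that the kinetic coefficients satisfy (B4) without any modification.

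\subsection{Main results}

The initial data satisfy $\rho^0_i\geq0$, $\theta^0>0$ and
\begin{equation}\label{data}
\int_\Omega\varrho^0\,dx>0,\qquad\int_\Omega\big((\varrho^0)^\gamma+\varrho^0|v^0|^2+(\theta^0)^4+\varrho^0|\ln\theta^0|\big)\,dx<\infty .
\end{equation}

The total density of a weak solution has no gradient. However, $m_i^{-1}\ln\rho_i$ and $m_i^{-1}\ln\hat w_i$ differ by the number $\lambda$, which is independent of $i$. So we may replace $\rho_i$ by $\hat w_i$ under the logarithms in $X$ and $\Phi$.

\begin{definition}\label{defadm}
Let $(\rho,\theta):Q_T\to\cO_0$ be measurable with $\ln\theta\in L^2H^1$. A quadruple $(w,J,\Psi,\zeta)$ of measurable fields is \emph{admissible} if the following holds.
\begin{enumerate}[(i)]
\item $w$ takes values in $\cW$ and equals $\hat w(\rho)$ on $\{\varrho>0\}$. Moreover $\phi(\theta)w\in L^2W^{1,6/5}$ for all $\phi\in C_c^1(0,\infty)$. This defines $\nabla w$ almost everywhere.
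\item On $\{\varrho>0\}$,
\begin{equation}\label{const}
J=-MX,\qquad\Psi=\sum_i\ell_iJ^i,\qquad\zeta=MX:X+\kappa|\nabla\ln\theta|^2 .
\end{equation}
Here $X_i=\nabla w_i/(m_iw_i)+\tau_i\nabla\ln\theta$ and $\ell_i=\tau_i+s_i-m_i^{-1}\ln w_i$ where $w_i>0$. Both are zero where $w_i=0$.
\item On all of $Q_T$ we have $\sum_iJ^i=0$ and
\begin{equation}\label{admbounds}
\kappa|\nabla\ln\theta|^2\le\zeta,\qquad|J|^2+|\Psi|^2\le C_*\Lambda\zeta,\qquad|\nabla w|^2\le D(\theta)(1+\varrho)\zeta .
\end{equation}
\end{enumerate}
\end{definition}

The constant $C_*$ and the continuous function $D$ are those of Lemma \ref{lemdiss}. By that lemma, (iii) follows from (ii) outside the vacuum. By (B3), $J^i=0$ wherever $\rho_i=0<\varrho$.

\begin{definition}\label{defweak}
A \emph{weak solution} of $(P)$ consists of fields $(\rho,\theta,v)$ and an admissible quadruple with the following properties for every $T>0$. First,
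\[
\rho\in C_wL^\gamma,\qquad v\in L^2H^1_0,\qquad\varrho|v|^2+\theta^4+\varrho|\ln\theta|\in L^\infty L^1,
\]
and $p\in L^q(Q_T)$ for some $q>1$. Second, let $\Phi=-\kappa\nabla\ln\theta+\Psi$ and $\sigma=\theta^{-1}\St:\nabla v+\zeta+\zeta_r$. Then $\sigma\in L^1(Q_T)$ and
\begin{align}
\int_{Q_T}\rho_i\partial_t\varphi+(\rho_iv+J^i)\cdot\nabla\varphi+r_i\varphi&=-\int_\Omega\rho_i^0\varphi(0),\label{wmass}\\
\int_{Q_T}\varrho v\cdot\partial_t\psi+(\varrho v\otimes v+pI-\St):\nabla\psi&=-\int_\Omega\varrho^0v^0\cdot\psi(0),\label{wmom}\\
\int_{Q_T}S\partial_t\varphi+(Sv+\Phi)\cdot\nabla\varphi+\sigma\varphi&\le-\int_\Omega S^0\varphi(0)\quad\text{if }\varphi\geq0,\label{went}\\
\int_\Omega(\tfrac12\varrho|v|^2+\varrho e)(t)&=\int_\Omega(\tfrac12\varrho|v|^2+\varrho e)^0\quad\text{for a.e. }t,\label{wen}
\end{align}
for all $\varphi\in C^1_c(\overline\Omega\times[0,T))$ and $\psi\in C^1_c(\Omega\times[0,T);\R^3)$. Third, for all $b\in C^1[0,\infty)$ with compactly supported derivative,
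\begin{equation}\label{renorm}
\partial_tb(\varrho)+\divv(b(\varrho)v)+(\varrho b'(\varrho)-b(\varrho))\divv v=0
\end{equation}
holds in the same sense as \eqref{wmass}.
\end{definition}

Replacing \eqref{energy} by the pair \eqref{went}, \eqref{wen} is the formulation of \cite{FN}. In all three theorems we assume (A), (B), (C) and \eqref{data}.

\begin{theorem}[Existence]\label{thmex}
Problem $(P)$ has a global weak solution.
\end{theorem}

A \emph{strong solution} on $[0,T]$ is a triple $(\bar\rho,\bar\theta,\bar v)\in C^1(\overline{Q_T};\cO\times\R^3)$ with bounded second spatial derivatives that satisfies the equations and the boundary conditions. The relative energy is $\cE(t)=\int_\Omega\cR\,dx$, where
\begin{equation}\label{defR}
\cR=\tfrac12\varrho|v-\bar v|^2+\varrho e-\bar\theta S-\bar\mu\cdot\rho+\bar p .
\end{equation}
It is non-negative and vanishes only if the two solutions agree, see \eqref{coerc}.

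\begin{theorem}[Weak-strong uniqueness]\label{thmws}
For every weak solution and every strong solution on $[0,T]$, we have $\cE(t)\le C\cE(0)$ for a.e. $t<T$. The constant depends on the weak solution only through the two integrals in \eqref{data}. In particular, the solutions coincide if their initial data do.
\end{theorem}

Let $\cZ\subset\{1^N\}^\perp$ be the span of the values of $r$. Call a constant state $(\rho,\theta)\in\cO_0$ \emph{compatible} if $\rho-\rho^0_\Omega\in\cZ$ and $|\Omega|\,\varrho e$ equals the total initial energy. Consider the condition
\begin{itemize}
\item[(E)] Exactly one compatible state $(\bar\rho,\bar\theta)$ has $\zeta_r=0$. It lies in $\cO$, and $\zeta_r\geq c|\cP_\cZ\mu|^2$ in a neighbourhood of it.
\end{itemize}
For $r=0$, this holds whenever each species has positive total mass. For reversible mass-action kinetics the inequality is automatic, and (E) excludes boundary equilibria.

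\begin{theorem}[Exponential relaxation]\label{thmdecay}
Assume {\rm(E)}, and let $\cE$ be the energy relative to $(\bar\rho,\bar\theta,0)$. There are $c,C>0$, depending only on the data, such that every weak solution satisfies
\[
\cE(t)\le Ce^{-ct}\cE(0)\qquad\text{for a.e. }t>0 .
\]
\end{theorem}

\begin{remark}
The following limitations remain. We use cold and radiative pressure, and viscosities independent of the composition. For unequal masses we do not cover the kinetic friction coefficients below the arbitrarily small density $\underline\varrho$. On the vacuum, the diffusion fluxes are controlled by \eqref{admbounds} but, as in \cite{Dru}, not identified. Our condition near the vacuum and our state equation at high density differ from those of \cite{Dru}, so that result is not a special case of Theorem \ref{thmex}.
\end{remark}

\textbf{Structure of the paper.} Section \ref{secideas} explains the method. Section \ref{secMS} contains the algebraic estimates and Section \ref{seccomp} the compactness theory. The three theorems are proved in Sections \ref{secex}, \ref{secws} and \ref{secdecay}.

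\section{Main ideas}\label{secideas}

\subsection{Separating the oscillations}
The entropy production controls the spatial gradients of $\theta$ and $w$. The equations control the time derivatives of $\rho$ and $S$, but these also depend on the possibly oscillating total density. We show that $\varrho$ and $(\theta,w)$ are \emph{independent} under the Young measure of any approximating sequence. The averages of $\rho$ and $S$ over the oscillations of $\varrho$ then determine $\theta$, and they determine $w$ outside the vacuum. So both converge strongly before anything is known about $\varrho$. This extends the argument used for the temperature of a single gas in \cite[Chapter 3]{FN}. At fixed $(\theta,w)$ the pressure is monotone in $\varrho$, as observed in \cite{DDGG,Dru}, and the Lions-Feireisl method applies.

\subsection{A semilinear approximation}
Cross-diffusion offers no maximum principle. We factor the full Onsager operator as $A^{\sf T}A$, cut off $A$ near the boundary of the state space, and insert a smoothing operator between the two factors. With artificial diffusion, the resulting system is semilinear. It preserves positivity, conserves energy and produces entropy.

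\subsection{Stability without a density gradient}
The diffusion terms in the relative energy inequality must be integrated by parts against $\mu-\bar\mu$, which is neither finite nor differentiable. Only the projection of $\mu$ on $\{1^N\}^\perp$ matters, however, and this is a function of $(\theta,w)$. We truncate it in these variables, so no cut-off in $\varrho$ is ever differentiated. The resulting computation extends that of \cite{FN2}. For the decay we add a Bogovski\u\i\ corrector to the relative energy, a device known from barotropic flow (see \cite{PS}).

\section{Analysis of the Maxwell-Stefan equations and the entropy production}\label{secMS}

For $s>0$ and $w\in\cW$ let $R_i(s,w)=w_ie^{m_i\lambda}$, where $\lambda$ solves $\sum_iw_ie^{m_i\lambda}=s$. Put $R(0,w)=0$. Then $\rho=R(\varrho,\hat w(\rho))$. The map $R$ is continuous on $[0,\infty)\times\cW$ and smooth for $s>0$, and each $R_i$ is non-decreasing in $s$. The number $\lambda$ has the sign of $\ln s$, and $|\lambda|\le|\ln s|/\min m$. In particular, $\rho_i$ and $w_i$ are comparable when $\varrho$ stays in a compact subset of $(0,\infty)$.

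\begin{lemma}\label{leminj}
Let $\pi\neq\delta_0$ be a probability measure on $[0,\infty)$ with finite mean. Then $w\mapsto\int R(s,w)\,d\pi(s)$ is injective on $\cW$.
\end{lemma}
\begin{proof}
Suppose that $w\neq w'$ have the same image. Then they have the same set $\mathcal I$ of positive components. For $s>0$ let $\rho=R(s,w)$ and $\rho'=R(s,w')$. Since $\sum_i(\rho_i-\rho_i')=0$,
\[
\sum_{i\in\mathcal I}(\rho_i-\rho_i')\frac{\ln w_i-\ln w_i'}{m_i}=\sum_{i\in\mathcal I}(\rho_i-\rho_i')\frac{\ln\rho_i-\ln\rho_i'}{m_i}>0 .
\]
The $\pi$-integral of the left-hand side is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemMS}]
The inversion is classical \cite{Gio}, and we recall it to obtain the bounds. Write \eqref{MS} as $BJ=-GX$, where $(G\xi)_i=\rho_i(\xi_i-y\cdot\xi)$. For positive $\rho$, equip $\{1^N\}^\perp$ with the product $(J,J')_\rho=\sum_iJ_iJ_i'/\rho_i$. Then $B$ is self-adjoint on this space. With $u_i=J_i/\rho_i$,
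\[
(BJ,J)_\rho=\frac1{2\varrho}\sum_{i\neq k}f_{ik}\rho_i\rho_k(u_i-u_k)^2,\qquad(J,J)_\rho=\frac1{2\varrho}\sum_{i\ne k}\rho_i\rho_k(u_i-u_k)^2 .
\]
So the eigenvalues of $B$ on $\{1^N\}^\perp$ lie in $[\min f_{ik},\max f_{ik}]$. By continuity this remains true on $\cO_1$. The matrix $M^{\rm MS}=B^{-1}G$ satisfies $M^{\rm MS}\xi\cdot\xi'=(B^{-1}G\xi,G\xi')_\rho$, and $(G\xi,G\xi)_\rho=V_\rho(\xi)$. This gives symmetry and \eqref{MSbounds}. Since $G_{ij}=\rho_j(\delta_{ij}-y_i)$, (B3) follows.

Choose a smooth $\chi(\varrho)\in[0,1]$ that equals $0$ for $\varrho\le\underline\varrho/2$ and $1$ for $\varrho\geq\underline\varrho$. Put
\[
M=\chi M^{\rm MS}+(1-\chi)\,\theta^\beta(\operatorname{diag}w-w\otimes w).
\]
The matrix in parentheses has the quadratic form $V_w$. On the support of $\chi$ we have $w_i\le C\rho_i$, so $V_w\le CV_\rho$. Thus (B4) follows from \eqref{MSbounds}.
\end{proof}

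\begin{lemma}\label{lemdiss}
There are a constant $C_*$ and a continuous function $D$, depending only on the constitutive functions, such that {\rm(i)} and {\rm(ii)} of Definition \ref{defadm} imply, a.e. on $\{\varrho>0\}$,
\begin{gather}
\sum_{w_i>0}\frac{|\nabla w_i|^2}{w_i}\le D(\theta)(1+\varrho)\zeta,\label{fisher}\\
|J^i|^2\le C(\theta^\beta+\theta)(w_i+\rho_i)\zeta,\qquad|J|^2+|\Psi|^2\le C_*\Lambda\zeta .\label{fluxbound}
\end{gather}
\end{lemma}
\begin{proof}
Almost everywhere, $\sum_i\nabla w_i=0$, and $\nabla w_i=0$ on $\{w_i=0\}$. So the vectors $\xi_i=\nabla w_i/(m_iw_i)$ have mean zero for the weights $m_iw_i$. Hence
\[
\sum_{w_i>0}\frac{|\nabla w_i|^2}{m_iw_i}=V_{(m_iw_i)}(\xi)\le CV_w(\xi)\le C\big(V_w(X)+|\nabla\ln\theta|^2\big).
\]
Now (B2) and the lower bound in (B4) give \eqref{fisher}.

The Cauchy-Schwarz inequality gives $|J^i|^2\le M_{ii}\,MX:X$. With (B4), this is the first bound in \eqref{fluxbound}. If $\varrho\le1$, then $\rho_i\le w_i$. If $\varrho\geq1$, then $|\ln w_i|\le|\ln\rho_i|+C\ln\varrho$. In both cases
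\[
(w_i+\rho_i)(1+\ell_i^2)\le C(1+\varrho)\big(1+\ln^2(1+\varrho)+\ln^2\theta\big).
\]
After multiplication by $\theta^\beta+\theta$, this is at most $C[(1+\varrho)(1+\theta)]^{12/11}$. By Young's inequality it is at most $C\Lambda$.
\end{proof}

\section{Compactness}\label{seccomp}

From now on we pass to subsequences without relabelling.

\subsection{Uniform estimates}

\begin{lemma}\label{lemapriori}
For weak solutions, the following quantities are bounded in terms of the data:
\begin{gather}
\operatorname*{ess\,sup}_{t>0}\int_\Omega(\varrho|v|^2+\varrho^\gamma+\theta^4+\varrho|\ln\theta|)+\int_0^\infty\!\!\int_\Omega\sigma,\label{b1}\\
\|(v,\ln\theta,\theta^{3/2})\|_{L^2H^1}+\|\theta\|_{L^{17/3}(Q_T)}+\|\phi(\theta)w\|_{L^2W^{1,6/5}},\label{b2}\\
\|(S,\,Sv,\,\varrho v\otimes v,\,\St,\,J,\,\Phi,\,\pth,\,\Lambda+\varrho\ln^2\theta)\|_{L^q(Q_T)} .\label{b3}
\end{gather}
Here $\phi\in C^1_c(0,\infty)$ is fixed and $q=q(\gamma)>1$.
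\end{lemma}
\begin{proof}
Mass conservation and \eqref{wen} bound the first three terms in \eqref{b1}. We have
\begin{equation}\label{Supper}
S\le C(1+\varrho+\varrho\ln^+\theta+\theta^3)-c\varrho\ln^+(1/\theta).
\end{equation}
So \eqref{went} with $\varphi=\varphi(t)$ gives the rest of \eqref{b1}.

Next we use Korn's inequality and a weighted Poincar\'e inequality,
\begin{equation}\label{poinc}
\|\nabla u\|_2^2\le2\|\mathbb D_0u\|_2^2\quad(u\in H_0^1),\qquad\|f\|_6\le C\Big(\|\nabla f\|_2+\int_\Omega\varrho|f|\Big).
\end{equation}
The second follows from $|f_\Omega|\int\varrho\le\int\varrho|f|+\|\varrho\|_{6/5}\|f-f_\Omega\|_6$. Together with (B1), (B2) and \eqref{admbounds} they bound the first norm in \eqref{b2}. Then $\theta$ is bounded in $L^3L^9\cap L^\infty L^4\subset L^{17/3}$. The bound for $w$ follows from \eqref{admbounds}, because $\sqrt{1+\varrho}$ is bounded in $L^\infty L^3$.

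The momentum $\varrho v$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$, and $2\gamma/(\gamma+1)>6/5$. The functions $v$ and $\ln\theta$ are bounded in $L^2L^6$. H\"older's inequality now bounds $S$, $Sv$, $\varrho v\otimes v$, $\pth$ and $\Lambda$, and it bounds $\St$ in $L^2L^{4/3}$. For the fluxes use $|J|^2+|\Phi|^2\le C\Lambda\zeta$. Finally,
\[
(\varrho\ln^2\theta)^q=(\varrho|\ln\theta|)^{2q-2}\varrho^{2-q}\ln^2\theta
\]
is bounded in $L^1(Q_T)$ for $q$ close to $1$, since $1/\gamma+1/3<1$.
\end{proof}

\subsection{Temperature and composition}

Consider fields $(\rho^n,\theta^n,w^n)$ with $\rho^n=R(\varrho^n,w^n)$ that obey the bounds of Lemma \ref{lemapriori} uniformly. Let $\varrho$ be the weak limit of $\varrho^n$. We call a sequence $f^n$ \emph{regular in time} if $t\mapsto\int_\Omega f^n\varphi\,dx$ is bounded in $BV(0,T)$ for each $\varphi\in C_c^\infty(\Omega)$.

\begin{proposition}\label{propYM}
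Suppose that $\rho^n$, $S^n$ and $b(\varrho^n)$ are regular in time, for all $b\in C_c^\infty[0,\infty)$. Then $\theta^n$ converges a.e. to a positive limit, and $w^n$ converges a.e. on $\{\varrho>0\}$. If $\varrho^n$ converges a.e., so does $\rho^n$.
\end{proposition}
\begin{proof}
We first need a variant of \cite[Lemma 5.1]{Lio}. Let $f^n\rightharpoonup f$ in $L^1(Q_T)$ be regular in time and bounded in $L^\infty L^1$. Let $g^n\rightharpoonup^*g$ in $L^\infty(Q_T)$, with $\nabla g^n$ bounded in $L^1(Q_T)$. We claim that
\begin{equation}\label{product}
f^ng^n\rightharpoonup fg .
\end{equation}
Let $K_h$ be spatial convolution with an even mollifier of width $h$, and let $\varphi\in C_c^\infty(\Omega)$. The functions $g^n-K_hg^n$ are bounded, and they are $O(h)$ in $L^1$ on the support of $\varphi$. Since $f^n$ is equi-integrable, $\varphi f^n(g^n-K_hg^n)\to0$ in $L^1$ as $h\to0$, uniformly in $n$. For fixed $h$, Helly's theorem and dominated convergence give $K_h(\varphi f^n)\to K_h(\varphi f)$ in $L^1(Q_T)$. This proves \eqref{product}.

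The sequence $(\varrho^n,\ln\theta^n,w^n)$ is bounded in $L^1$. Hence $(\varrho^n,\theta^n,w^n)$ generates a Young measure of probabilities on $[0,\infty)\times(0,\infty)\times\cW$. At a point $(x,t)$, let $\pi$ be its marginal in $\varrho$ and $\pi'$ its marginal in $(\theta,w)$. Take $g^n=g(\theta^n,w^n)$, where $g$ runs through a countable subset of $C_c^1((0,\infty)\times\R^N)$ that is dense for uniform convergence. These sequences are allowed in \eqref{product} by \eqref{b2}.

Choosing $f^n=b(\varrho^n)$, with $b$ in a countable dense set, shows that the Young measure equals $\pi\otimes\pi'$ at a.e. point. Now choose $f^n=\rho_i^n$ and $f^n=S^n$. It follows that the functions
\[
w'\mapsto\int R(s,w')\,d\pi(s),\qquad(\theta',w')\mapsto\int S(R(s,w'),\theta')\,d\pi(s)
\]
are uncorrelated with every $g$ under $\pi'$. They are therefore $\pi'$-a.e. constant.

If $\varrho(x,t)>0$, then $\pi\neq\delta_0$, and Lemma \ref{leminj} shows that $w'$ is $\pi'$-a.e. constant. Since $S$ is strictly increasing in the temperature, so is $\theta'$. If $\varrho(x,t)=0$, the second function is $4a\theta'^3/3$, so $\theta'$ is again constant. This gives convergence in measure, and a.e. along a subsequence. The last assertion follows from the continuity of $R$ and from $|R(s,w)|\le s$.
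\end{proof}

In our applications, $\rho^n$ is regular in time by the mass balances, and $b(\varrho^n)$ by the renormalised continuity equation. For $S^n$, the entropy inequality shows the following: if $\varphi\geq0$, the bounded function $\int S^n\varphi$ is the sum of a non-decreasing function and a function bounded in $W^{1,1}(0,T)$. So $S^n$ is regular in time too.

\subsection{The constitutive laws}

\begin{proposition}\label{propclos}
Let $(w^n,J^n,\Psi^n,\zeta^n)$ be admissible for $(\rho^n,\theta^n)$, with the bounds of Lemma \ref{lemapriori}. Suppose that $(\rho^n,\theta^n)\to(\rho,\theta)$ a.e. Then there is an admissible quadruple for $(\rho,\theta)$ such that $J^n\rightharpoonup J$ and $\Phi^n\rightharpoonup\Phi$ in $L^1(Q_T)$, and $\int\varphi\zeta\le\liminf\int\varphi\zeta^n$ for all bounded $\varphi\geq0$.
\end{proposition}
\begin{proof}
Let $w,J,\Psi$ be the weak limits. Since $\phi(\theta^n)w^n\rightharpoonup\phi(\theta)w$ in $L^2W^{1,6/5}$, property (i) holds.

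By the biting lemma \cite{BM}, there is $\tilde\zeta\in L^1$ such that $\zeta^n\rightharpoonup\tilde\zeta$ in $L^1$ outside sets of arbitrarily small measure. Using also Egorov's theorem, we cover almost all of $Q_T$ by countably many sets $Q'$ with these properties:
\begin{itemize}
\item $\zeta^n\rightharpoonup\tilde\zeta$ in $L^1(Q')$;
\item $(\rho^n,\theta^n)$ converges uniformly on $Q'$, with values in a compact subset of $\cO_0$ for large $n$;
\item each $\rho_i$ either vanishes on $Q'$ or is bounded away from zero there.
\end{itemize}
On $Q'$, the gradients $\nabla w^n$ and $\nabla\ln\theta^n$ converge weakly in $L^2$ to $\nabla w$ and $\nabla\ln\theta$. This identifies the Fourier flux. By convexity, \eqref{admbounds} holds in the limit with $\tilde\zeta$.

Suppose that $\varrho>0$ on $Q'$. Then $w^n$ and $M^n=M(\rho^n,\theta^n)$ converge uniformly. If $\rho_i>0$ on $Q'$, then $X_i^n\rightharpoonup X_i$ in $L^2(Q')$ and $\ell^n_i\to\ell_i$ uniformly. If $\rho_i=0$ on $Q'$, then (B3), \eqref{fisher} and \eqref{fluxbound} give
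\[
|M^n_{ji}X_i^n|^2\le Cw_i^n\zeta^n,\qquad|\ell_i^nJ^{n,i}|^2\le Cw_i^n(1+\ln^2w_i^n)\zeta^n .
\]
Both right-hand sides tend to zero in $L^1(Q')$. Hence $J=-MX$ and $\Psi=\sum_i\ell_iJ^i$. Passing to the limit in
\[
M^nX^n:X^n\geq-2J^n:X-M^nX:X
\]
and in the analogous inequality for the Fourier term gives $MX:X+\kappa|\nabla\ln\theta|^2\le\tilde\zeta$. It remains to define $\zeta$ by \eqref{const} on $\{\varrho>0\}$ and as $\tilde\zeta$ on the vacuum.
\end{proof}

\subsection{Passing to the limit}\label{seclimit}

The following reasoning will be used four times. Suppose that a sequence of approximate solutions obeys the bounds of Lemma \ref{lemapriori}. The continuity and momentum equations give $\varrho^n\to\varrho$ in $C_wL^\gamma$ and $\varrho^nv^n\to\varrho v$ in $C_wL^{2\gamma/(\gamma+1)}$. Both convergences are strong in $L^2H^{-1}$. Consequently
\begin{equation}\label{convec}
\varrho^nv^n\otimes v^n\rightharpoonup\varrho v\otimes v\quad\text{in }L^1(Q_T).
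\end{equation}

Suppose in addition that $(\rho^n,\theta^n)$ converges a.e. and that $(\varrho^n)^\gamma$ is equi-integrable. By Vitali's theorem, $p$, $\varrho e$, $S$ and $r$ converge in $L^1(Q_T)$. By Egorov's theorem and \eqref{b3}, the terms $\rho_iv$, $Sv$ and $\St$ converge weakly to the expected limits. The integrals of $\theta^{-1}\St:\nabla v$ and $\zeta_r$ are lower semicontinuous, by convexity and by Fatou's lemma respectively. With Proposition \ref{propclos}, we may therefore pass to the limit in all of \eqref{wmass}--\eqref{wen}.

\section{Proof of the existence theorem}\label{secex}

Until Section \ref{secdelta} we assume that $\gamma\geq6$. We also assume that $\rho^0,\theta^0$ are smooth, positive and constant near $\partial\Omega$, and that $v^0\in C_c^\infty(\Omega)$. All approximations exist for all times, so by a diagonal argument it suffices to take limits on a fixed $Q_T$.

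\subsection{Approximation}

We use the variables $U=(U_0,\ldots,U_N)=(E,\rho)\in\cO$. Then $\mathbf z:=-\nabla_US=(-1/\theta,z_1,\ldots,z_N)$, and a direct computation gives
\begin{equation}\label{hess}
\nabla\mathbf z:\nabla U=\sum_i\frac{|\nabla\rho_i|^2}{m_i\rho_i}+\Big(\sum_i\rho_ic_i+4a\theta^3\Big)|\nabla\ln\theta|^2 .
\end{equation}
In particular, the Hessian of $S(U)$ is negative definite.

Fix $\varepsilon,h\in(0,1)$ and $k,l\in\mathbb N$. Let $\chi\in C_c^\infty(0,\infty)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[1/l,l]$. Put $\chi_j=\chi(U_j)$ for $j=0,\ldots,N$, and
\[
(P\xi)_i=\chi_i\sum_{j=1}^N\chi_jy_j(\xi_i-\xi_j),\qquad M^l=\chi_0^2P^{\sf T}MP,\qquad\kappa^l=\chi_0^2\kappa .
\]
We have $\nabla\ln\theta=\theta\nabla\mathbf z_0$ and, modulo $1^N$, $X_i=\nabla z_i+(e_i+\theta\tau_i)\nabla\mathbf z_0$. So the formula
\[
A(U)\nabla\mathbf z=\chi_0\big(\sqrt\kappa\,\nabla\ln\theta,\;M^{1/2}PX\big)
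\]
defines a matrix $A(U)$. It is of class $C^2$, because $M$ has the constant kernel $\R1^N$ on $\cO$. It annihilates $(0,1^N)$, and its $j$-th column vanishes where $\chi_j=0$.

Let $K_h$ be the mollifier used above. Let $\psi_h\in C_c^\infty(\Omega;[0,1])$ tend to $1$ pointwise. Define
\[
\mathbf J=-\omega_hA^{\sf T}\psi_hK_h^2(\psi_h\Xi),\qquad\Xi=A\nabla\mathbf z,\qquad\omega_h=(1+h\|\Xi\|_{L^2(\Omega)})^{-1}.
\]
Let $\mathbb V_k\subset C_c^\infty(\Omega;\R^3)$ be increasing finite-dimensional spaces that contain $v^0$ and whose union is dense in $H_0^3$. With $\mathbf r=(-\ef\cdot r,r)$, we seek $U$ and $v(t)\in\mathbb V_k$ such that $\partial_\nu U=0$ and
\begin{gather}
\partial_tU_j+\divv(U_jv+\mathbf J^j)-\varepsilon\Delta U_j=\chi_0\mathbf r_j+\delta_{j0}\big(\St:\nabla v-\pth\divv v+\varepsilon H''|\nabla\varrho|^2\big),\label{appU}\\
\frac d{dt}\int_\Omega\varrho v\cdot\psi=\int_\Omega\big(v\otimes(\varrho v-\varepsilon\nabla\varrho)+pI-\St\big):\nabla\psi\qquad(\psi\in\mathbb V_k).\label{appv}
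\end{gather}
Summing over $j\geq1$ gives
\begin{equation}\label{apprho}
\partial_t\varrho+\divv(\varrho v)=\varepsilon\Delta\varrho .
\end{equation}

\begin{lemma}\label{lemapp}
This problem has a global strong solution with values in $\cO$. It satisfies \eqref{wen} and, with $C$ independent of all parameters,
\begin{equation}\label{appdiss}
\int_{Q_T}\Big(\frac{\St:\nabla v+\varepsilon H''|\nabla\varrho|^2}\theta+\omega_h|K_h(\psi_h\Xi)|^2+\chi_0\zeta_r+\varepsilon\nabla\mathbf z:\nabla U\Big)\le C .
\end{equation}
On $[0,T]$, the quantities $\|v\|_{\mathbb V_k}$, $\|1/\varrho\|_\infty$ and $\|\varrho\|_{C^{1,1/4}}$ are bounded independently of $h$ and $l$. Moreover $U$ stays in a compact subset of $\cO$ independent of $h$.
\end{lemma}
\begin{proof}
Let $Y$ be the domain of the power $7/8$ of the Neumann operator $1-\varepsilon\Delta$ on $L^{12}(\Omega)$. It embeds into $C^{1,1/4}(\overline\Omega)$. Take as unknowns $U$ and the moments $\int\varrho v\cdot\psi$. Then \eqref{appU}, \eqref{appv} is a semilinear equation with sectorial linear part. On the open set $\{U>0\}$, its nonlinearity is locally Lipschitz from $Y^{N+1}\times\mathbb V_k^*$ to $(L^{12})^{N+1}\times\mathbb V_k^*$. By \cite[Theorems 3.3.3, 3.3.4]{Hen}, there is a local strong solution. It continues as long as it stays bounded in this space and $U$ stays away from zero.

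Test \eqref{appv} with $v$, and \eqref{apprho} with $\frac12|v|^2$ and $H'(\varrho)$. Combining the results with the integrated equations \eqref{appU} gives \eqref{wen}. Next multiply \eqref{appU} by $-\mathbf z$. Since $-\mathbf z\cdot U=S-\pth/\theta$, we obtain
\begin{multline}\label{appS}
\partial_tS+\divv(Sv-\mathbf z\cdot\mathbf J-\varepsilon\nabla S)\\
=\frac{\St:\nabla v+\varepsilon H''|\nabla\varrho|^2}\theta-\mathbf J:\nabla\mathbf z+\chi_0\zeta_r+\varepsilon\nabla\mathbf z:\nabla U .
\end{multline}
We have $-\int_\Omega\mathbf J:\nabla\mathbf z=\omega_h\int_{\R^3}|K_h(\psi_h\Xi)|^2$. So \eqref{Supper} gives \eqref{appdiss} and the supremum bound in \eqref{b1}.

In particular, $v$ is bounded in $L^2(0,T;\mathbb V_k)$. The maximum principle for \eqref{apprho} bounds $\varrho$ and $1/\varrho$. The kinetic energy then bounds $v$ in $L^\infty(0,T;\mathbb V_k)$. The singular Gronwall inequality, applied to \eqref{apprho}, bounds $\varrho$ in $Y$.

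The sign condition in (C) implies $r_i\geq0$ on $\{\rho_i=0\}$: let $\rho_i\to0$ while the other densities stay positive, and use continuity. Hence $\chi_0r_i\geq-C\rho_i$. Where $U_j$ lies outside the support of $\chi$, the flux $\mathbf J^j$ vanishes locally. With $\mathcal L=\partial_t+v\cdot\nabla-\varepsilon\Delta$, we therefore have
\[
\mathcal L\rho_i\geq-C\rho_i\quad\text{where }\rho_i\notin\operatorname{supp}\chi,\qquad-CE\le\mathcal LE\le C(1+E)\quad\text{where }E\notin\operatorname{supp}\chi .
\]
Here we used $\pth\le CE$ and $\theta\le C(1+E)$. Comparison with exponential functions of $t$ confines $U$ to a compact subset of $\cO$.

For fixed $h$, the field $\omega_h\psi_hK_h^2(\psi_h\Xi)$ is bounded in $C^1(\overline\Omega)$. So the nonlinearity is bounded in $L^{12}$ by $C(1+\|U\|_{C^1})$. The singular Gronwall inequality excludes blow-up in $Y$.
\end{proof}

We regard $j^i=-\varepsilon\nabla\rho_i$ and $j^0=-\varepsilon\nabla S$ as error fluxes. By \eqref{hess} and the Cauchy-Schwarz inequality, $|\nabla\rho|^2+|\nabla S|^2\le C(\Lambda+\varrho\ln^2\theta)\nabla\mathbf z:\nabla U$. We also test \eqref{apprho} with $\varrho$ and $\ln\varrho$. This gives, uniformly in all parameters,
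\begin{equation}\label{errors}
\int_{Q_T}\frac{|j|^2}{\Lambda+\varrho\ln^2\theta}\le C\varepsilon,\qquad\varepsilon\int_{Q_T}\Big(1+\frac1\varrho+\frac{H''(\varrho)}\theta\Big)|\nabla\varrho|^2\le C .
\end{equation}
These bounds survive the next three limits by weak lower semicontinuity. Together with \eqref{b3}, they give $\|j\|_{L^q(Q_T)}\le C\sqrt\varepsilon$ for some $q>1$. The second bound and \eqref{apprho} show that $b(\varrho)$ is regular in time.

\subsection{Removing the mollifier and the cut-off}

Let $h\to0$. By Lemma \ref{lemapp}, $\nabla U$, $\Xi$ and $\mathbf J$ are bounded in $L^2(Q_T)$. The Aubin-Lions lemma gives strong convergence of $U$ in $L^2$. The Arzel\`a-Ascoli theorem gives uniform convergence of $v$, $\varrho$ and their spatial gradients. Also $\omega_h\to1$ in measure. Hence $\mathbf J\rightharpoonup-A^{\sf T}A\nabla\mathbf z$.

For Lipschitz $\varphi\geq0$, the commutator $[K_h,\varphi]$ has norm $O(h)$ on $L^2$. Therefore
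\[
-\int_{Q_T}\varphi\,\mathbf J:\nabla\mathbf z\geq\int_{Q_T}\varphi\,\omega_h|K_h(\psi_h\Xi)|^2-Ch .
\]
We drop the non-negative $\varepsilon$-terms on the right of \eqref{appS} and pass to the limit. We obtain \eqref{appv}, \eqref{wen}, and the relations \eqref{wmass}, \eqref{went} with $J^i+j^i$ and $\Phi+j^0$ in place of $J^i$ and $\Phi$. The constitutive laws hold with $M^l$, $\kappa^l$ and $\chi_0r$.

Now let $l\to\infty$. The density $\varrho$ stays between positive constants, and $\varrho,v$ converge as before. By \eqref{hess}, $\nabla\ln\theta$ and $\nabla\theta^{3/2}$ are bounded in $L^2$. The first display in the proof of Lemma \ref{lemdiss} gives
\begin{equation}\label{fisherl}
\sum_i\frac{|\nabla w_i|^2}{w_i}\le C\sum_i\frac{|\nabla\rho_i|^2}{\rho_i},
\end{equation}
which is bounded in $L^1$. Since $|P_{ij}|\le\delta_{ij}+y_j$, the matrices $M^l$ satisfy the bound in (B3) uniformly, and $M^l_{ii}\le C(\theta^\beta+\theta)w_i$. Thus \eqref{fluxbound} and Lemma \ref{lemapriori} hold uniformly in $l$. By Proposition \ref{propYM}, $(\rho,\theta)$ converges a.e.

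On bounded sets, $(1-\chi_i)\rho_i\le1/l$ for large $l$. With (B3) and $M1^N=0$, this yields $M^l\to M$ locally uniformly on $\cO_1$. Also $\chi_0\to1$ locally uniformly. The proof of Proposition \ref{propclos} therefore applies, with \eqref{fisherl} in place of \eqref{fisher}. There is no vacuum, so (iii) follows from (ii) in the limit. By Section \ref{seclimit}, the limit satisfies the same relations with the true coefficients $M,\kappa,r$.

\subsection{The Galerkin limit}

From here on the quadruples are admissible. So the proof of Lemma \ref{lemapriori} applies uniformly in $k$ and $\varepsilon$. Let $k\to\infty$.

We have $H''\geq c\varrho^{\gamma-2}$ for large $\varrho$, and $\sqrt\theta$ is bounded in $L^\infty L^8$. By \eqref{errors}, $(\varrho^{\gamma/2}-C)^+$ is therefore bounded in $L^2W^{1,8/5}\subset L^2L^{24/7}$. Thus, for fixed $\varepsilon$,
\begin{equation}\label{gal}
\varrho^\gamma\text{ is bounded in }L^1L^{12/7}\cap L^\infty L^1\subset L^{17/12}(Q_T).
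\end{equation}
The Aubin-Lions lemma gives strong convergence of $\varrho$. Proposition \ref{propYM} and Section \ref{seclimit} then apply.

The remaining term is $v\otimes\nabla\varrho=2\sqrt\varrho\,v\otimes\nabla\sqrt\varrho$. Its first factor converges weakly in $L^2$, and strongly by \eqref{convec}. Its second factor converges weakly in $L^2$ by \eqref{errors}.

We obtain a solution of \eqref{wmass}--\eqref{wen} with an admissible quadruple, up to the error fluxes $j$ and the term $-\varepsilon v\otimes\nabla\varrho$ in the momentum flux. It satisfies \eqref{apprho}, \eqref{errors} and \eqref{gal}.

\subsection{Vanishing artificial diffusion}\label{seceps}

We use the Bogovski\u\i\ operator $\cB$, see \cite[Theorem 10.11]{FN}. It is a right inverse of the divergence on functions of mean zero. For $1<q<\infty$ it satisfies
\[
\|\cB f\|_{W_0^{1,q}}\le C\|f\|_q,\qquad\|\cB\divv g\|_q\le C\|g\|_q\quad\text{if }\nu\cdot g=0 .
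\]
Test the momentum equation with $\cB(\varrho-\varrho_\Omega)$, which is allowed by \eqref{gal}. The gradient of this field is bounded in $L^\infty L^\gamma$. Its time derivative $-\cB\divv(\varrho v-\varepsilon\nabla\varrho)$ is bounded in $L^2(Q_T)$. On the other side, $\varrho v$ is bounded in $L^2(Q_T)$, $\varrho v\otimes v$ in $L^1L^2$ and $\St$ in $L^2L^{4/3}$, while $\varepsilon v\otimes\nabla\varrho\to0$ in $L^1L^{3/2}$. Hence
\begin{equation}\label{press1}
\int_{Q_T}p\,\varrho\le C .
\end{equation}

Let $\varepsilon_n\to0$. Proposition \ref{propYM} applies. We write $\langle\cdot\rangle$ for integration against the Young measure $\pi$ of $\varrho^n$. In the rest of this section, a bar denotes a weak limit.

The next lemma is the effective viscous flux relation of \cite{Lio,FNP}. We state it for the present limit and for the limit of Section \ref{secdelta} together. In the latter, $\varepsilon_n=0$, $\gamma>3/2$, and $b=T_k$ is a smooth concave function with $T_k(s)=s$ for $s\le k$ and $T_k(s)=2k$ for $s\geq3k$.

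\begin{lemma}\label{lemflux}
Let $b(s)=s$ in the present limit, or $b=T_k$ in the limit of Section \ref{secdelta}. Then, almost everywhere,
\begin{equation}\label{eflux}
\big(\tfrac43\eta(\theta)+\eta_b(\theta)\big)\big(\overline{b\divv v}-\bar b\divv v\big)\geq\big\langle p_c\,(b-\bar b)\big\rangle\geq0 .
\end{equation}
\end{lemma}
\begin{proof}
Extend all fields by zero outside $\Omega$. Put $f^n=b(\varrho^n)-\bar b$ and $g^n=(\varrho^nb'(\varrho^n)-b(\varrho^n))\divv v^n$. Then $f^n\to0$ in $C_wL^q$, where $q=\gamma$ in the first case and $q$ is arbitrarily large in the second. In both cases $q\geq6$ and
\begin{equation}\label{expo}
\frac1q+\frac{\gamma+1}{2\gamma}<\frac56 .
\end{equation}
Hence $\nabla\Delta^{-1}f^n\to0$ uniformly on $Q_T$. Moreover
\[
\partial_tf^n+\divv\big(f^nv^n+\bar b(v^n-v)-\varepsilon_n1_\Omega\nabla\varrho^n\big)+g^n-\bar g=0\quad\text{in }\R^3\times(0,T).
\]
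Let $\cK=\nabla^2\Delta^{-1}$, $0\le\varphi\in C_c^\infty(Q_T)$ and $\mathfrak m^n=\varphi\varrho^nv^n$. Testing the momentum equation with $\varphi\nabla\Delta^{-1}f^n$ gives
\begin{align*}
\int\varphi\,(p^nf^n-\St^n:\cK f^n)={}&\int v^n\cdot\big(f^n\cK\mathfrak m^n-(\cK f^n)\mathfrak m^n\big)\\
&+\int\cK\mathfrak m^n\cdot\big(\bar b(v^n-v)-\varepsilon_n\nabla\varrho^n\big)\\
&-\int(g^n-\bar g)\,\Delta^{-1}\divv\mathfrak m^n+o(1).
\end{align*}

The three integrals on the right tend to zero. For the first we use the div-curl lemma in the form \cite[Lemma 3.4]{FNP}: if $f^n\rightharpoonup0$ in $L^q$ and $\mathfrak m^n\rightharpoonup\mathfrak m$ in $L^{q_1}$, with $1/q+1/q_1=1/q_2<1$, then $f^n\cK\mathfrak m^n-(\cK f^n)\mathfrak m^n\rightharpoonup0$ in $L^{q_2}$. It applies at each time, with $q_2>6/5$ by \eqref{expo}. So this expression tends to zero strongly in $L^2H^{-1}$.

In the second integral, $\cK\mathfrak m^n$ converges strongly in $L^2H^{-1}$, so $\cK\mathfrak m^n\cdot(v^n-v)\rightharpoonup0$. By \eqref{expo}, this may be tested with $\bar b$. The $\varepsilon_n$-term vanishes by \eqref{errors}. In the third integral, $\Delta^{-1}\divv\mathfrak m^n$ converges strongly in $L^2(Q_T)$, and $g^n-\bar g\rightharpoonup0$.

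We turn to the viscous term. For a coefficient $\psi\in C_c^\infty(Q_T)$, two integrations by parts give
\[
\int\psi\,\nabla v^n:\cK f^n=\int\psi f^n\divv v^n+o(1),
\]
because the remainders contain $\nabla\Delta^{-1}f^n$. By density this holds for $\psi\in L^4(Q_T)$. The viscosities converge in $L^4(Q_T)$. Therefore
\[
\lim\int\varphi\,p^nf^n=\int\varphi\,(\tfrac43\eta+\eta_b)\big(\overline{b\divv v}-\bar b\divv v\big).
\]

Finally, the negative part of $p^nf^n$ is equi-integrable, by \eqref{press1} or by \eqref{press2} below. By Proposition \ref{propYM}, the left-hand side is thus at least $\int\varphi\,\langle\Pi\,(b-\bar b)\rangle$, where $\Pi(s)=p(R(s,w),\theta)$. On the vacuum this bracket is zero. The functions $\Pi-p_c$, $p_c$ and $b$ are non-decreasing, and non-decreasing functions have non-negative covariance. This proves \eqref{eflux}.
\end{proof}

Since $\varrho\in L^2(Q_T)$ and $v\in L^2H_0^1$, the limit satisfies \eqref{renorm} by the DiPerna-Lions lemma (see \cite{Lio}). By approximation,
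\[
\int_\Omega\varrho\ln\varrho\,(t)+\int_{Q_t}\varrho\divv v=\int_\Omega\varrho^0\ln\varrho^0 .
\]
By \eqref{apprho}, $\varrho^n$ satisfies the same relation with ``$\le$''. Subtracting and using \eqref{eflux} gives $\int_\Omega(\langle s\ln s\rangle-\varrho\ln\varrho)\le0$ for a.e. $t$. By strict convexity $\pi$ is a Dirac mass, so $\varrho^n\to\varrho$ a.e. The error fluxes vanish, and Section \ref{seclimit} produces a weak solution. This proves Theorem \ref{thmex} for $\gamma\geq6$ and regular data.

\subsection{General exponents and data}\label{secdelta}

Let $\gamma>3/2$ and $\Gamma=\gamma+6$. We apply the result just proved with $p_c+\delta\varrho^\Gamma$ in place of $p_c$. By truncating and then smoothing, we choose regular data for which $\rho^0$, $\theta^0$, $\sqrt{\varrho^0}v^0$ and $S^0$ converge in $L^\gamma$, $L^4$, $L^2$ and $L^1$ respectively. We do this slowly enough that $\delta\int(\varrho_\delta^0)^\Gamma\to0$. Lemma \ref{lemapriori} holds uniformly in $\delta$, and $\delta\varrho^\Gamma$ is bounded in $L^\infty L^1$.

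Test \eqref{wmom} with $\cB(b-b_\Omega)$, where $b=(1+\varrho)^\omega$ and $\omega>0$ is small. Its gradient is bounded in $L^\infty L^{\gamma/\omega}$. By \eqref{renorm}, its time derivative is bounded in $L^2L^q$, with $q\uparrow6$ as $\omega\downarrow0$. The fields $\varrho v$ and $\varrho v\otimes v$ are bounded in $L^2L^{6\gamma/(6+\gamma)}$ and $L^1L^{3\gamma/(3+\gamma)}$. These exponents exceed $6/5$ and $1$ respectively. So for small $\omega$,
\begin{equation}\label{press2}
\int_{Q_T}(\varrho^{\gamma+\omega}+\delta\varrho^{\Gamma+\omega})\le C .
\end{equation}
As $\delta_n\to0$, the sequence $(\varrho^n)^\gamma$ is equi-integrable and $\delta_n(\varrho^n)^\Gamma\to0$ in $L^1$. Proposition \ref{propYM} and Lemma \ref{lemflux} apply.

It remains to prove strong convergence of $\varrho^n$, for which we use Feireisl's oscillation defect measure. By (A2) and Jensen's inequality, uniformly in $k$,
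\begin{align*}
\langle p_c(T_k-\bar T_k)\rangle&=\frac12\iint(p_c(s)-p_c(s'))(T_k(s)-T_k(s'))\,d\pi(s)\,d\pi(s')\\
&\geq c\,\langle|T_k-\bar T_k|^{\gamma+1}\rangle-C .
\end{align*}
Divide \eqref{eflux} by $1+\theta$ and integrate. Since $\divv v^n$ is bounded in $L^2$,
\[
\int_{Q_T}\frac{\langle|T_k-\bar T_k|^{\gamma+1}\rangle}{1+\theta}\le C+C\Big(\int_{Q_T}\langle|T_k-\bar T_k|^2\rangle\Big)^{1/2}.
\]
Put $q=4(\gamma+1)/5>2$. Since $\theta\in L^4$, H\"older's inequality shows that the left-hand side is at least $c(\int\langle|T_k-\bar T_k|^q\rangle)^{5/4}$. So this last integral is bounded uniformly in $k$. Fatou's lemma gives $\langle|s-\varrho|^q\rangle\in L^1(Q_T)$, and hence
\[
\sup_k\limsup_n\int_{Q_T}|T_k(\varrho^n)-T_k(\varrho)|^q<\infty .
\]
By \cite[Lemma 3.8]{FN}, such a bound with $q>2$, together with weak convergence of the velocities in $L^2H^1$, implies that a weak limit of renormalised solutions is renormalised. We apply this after extending by zero outside $\Omega$, and by the initial density and $v=0$ for $t<0$. Thus \eqref{renorm} holds.

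Let $L_k(s)=s\int_1^sT_k(s')s'^{-2}ds'$, so that $sL_k'-L_k=T_k$. This function is allowed in \eqref{renorm} by approximation. With \eqref{eflux} we find
\[
\int_\Omega(\langle L_k\rangle-L_k(\varrho))(t)=\int_{Q_t}\big(T_k(\varrho)\divv v-\overline{T_k\divv v}\big)\le\int_{Q_t}(T_k(\varrho)-\bar T_k)\divv v .
\]
As $k\to\infty$, the function $T_k(\varrho)-\bar T_k$ tends to zero a.e. and is dominated by $\langle|s-\varrho|\rangle\in L^2$. Hence $\langle s\ln s\rangle=\varrho\ln\varrho$, and $\varrho^n\to\varrho$ a.e. Section \ref{seclimit} completes the proof of Theorem \ref{thmex}. \qed

\section{Proof of weak-strong uniqueness}\label{secws}

Bars now refer to the strong solution. Put $u=v-\bar v$ and $D_t=\partial_t+\bar v\cdot\nabla$. The letter $\alpha$ denotes a small positive number, fixed at the end.

\subsection{The relative energy}

Choose a compact box $\mathcal N\subset\cO$ that contains the range of $(\bar\rho,\bar\theta)$ in its interior. As in \cite{FN2}, the \emph{essential} set is $\{(\rho,\theta)\in\mathcal N\}$, and its complement is the \emph{residual} set. We claim that
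\begin{equation}\label{coerc}
\cR\geq\tfrac12\varrho|u|^2+c\begin{cases}|\rho-\bar\rho|^2+|\theta-\bar\theta|^2&\text{on the essential set},\\ 1+\varrho^\gamma+\theta^4+\varrho|\ln\theta|+|S|&\text{on the residual set}.\end{cases}
\end{equation}
Indeed,
\[
\cR-\tfrac12\varrho|u|^2=\bar\theta\big[S(\bar U)+S'(\bar U)(U-\bar U)-S(U)\big]+\big[H(\varrho)-H(\bar\varrho)-H'(\bar\varrho)(\varrho-\bar\varrho)\big].
\]
The second bracket is non-negative. By \eqref{hess}, the first is bounded below quadratically on $\mathcal N$. By convexity along rays in $U$, it is at least a positive constant outside $\mathcal N$. Moreover, \eqref{defR} and \eqref{Supper} give the second line of \eqref{coerc} up to an additive constant. A convex combination of these two lower bounds proves the claim. By \eqref{b1}, $\cE$ is bounded.

Test \eqref{wmom} with $\bar v$, \eqref{wmass} with $\frac12|\bar v|^2-\bar\mu_i$, and \eqref{went} with $\bar\theta$. Combine the results with \eqref{wen}. Then insert
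\[
\bar\varrho D_t\bar v=\divv\bar\St-\nabla\bar p,\qquad\frac d{dt}\int_\Omega\bar p=\int_\Omega(D_t\bar p+\bar p\divv\bar v),\qquad d\bar p=\bar S\,d\bar\theta+\bar\rho\cdot d\bar\mu .
\]
This gives $\cE(t)\le\cE(0)+\int_{Q_t}(I_1+I_2+I_3)$ for a.e. $t$, where
\begin{align*}
I_1&=-\varrho u\cdot(u\cdot\nabla)\bar v-(\varrho-\bar\varrho)u\cdot D_t\bar v-(S-\bar S)u\cdot\nabla\bar\theta-(\rho-\bar\rho)\cdot(u\cdot\nabla)\bar\mu,\\
I_2&=-(p-\bar p)\divv\bar v-(S-\bar S)D_t\bar\theta-(\rho-\bar\rho)\cdot D_t\bar\mu,\\
I_3&=-\bar\theta\sigma+\St:\nabla\bar v-\Phi\cdot\nabla\bar\theta-J:\nabla\bar\mu-r\cdot\bar\mu+\bar\St:\nabla u .
\end{align*}

\subsection{The transport terms}

The first term of $I_1$ is $O(\cR)$. On the essential set, the others contribute at most $C\cE^{1/2}\|u\|_2$. On the residual set they are bounded by $C(\Lambda^{5/6}+\varrho f)|u|$. Here $f=\ln^+(\theta_-/\theta)$, and $\theta_-$ is the lowest temperature in $\mathcal N$. We have
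\[
\int_{\rm res}\Lambda^{5/6}|u|\le C\cE^{5/6}\|u\|_6,\qquad\int_\Omega\varrho f|u|\le C\cE+\int_\Omega\varrho f^2 .
\]
For $q=6(1-1/\gamma)>2$, H\"older's inequality gives $\|f\|_{L^q(\varrho\,dx)}\le C\|f\|_6$. We interpolate with $L^1(\varrho\,dx)$ and use \eqref{poinc} to obtain
\[
\int_\Omega\varrho f^2\le\alpha\|\nabla f\|_2^2+C_\alpha\Big(\int_\Omega\varrho f\Big)^2 .
\]
Now $|\nabla f|^2\le C\zeta1_{\rm res}$ and $\int\varrho f\le C\cE$. Since $\cE$ is bounded, for every $\alpha>0$
\begin{equation}\label{I1}
\int_\Omega I_1\le\alpha\int_\Omega(|\nabla u|^2+\zeta1_{\rm res})+C_\alpha\cE .
\end{equation}

\subsection{Truncated potentials}

By \eqref{defw},
\[
\cP_{\{1^N\}^\perp}\mu=\cP_{\{1^N\}^\perp}\Big(\frac\theta{m_i}\ln w_i-\theta s_i(\theta)+e_i(\theta)+\ef_i\Big)_{i=1}^N
\]
depends on $(\theta,w)$ only. Choose a cut-off in $C_c^\infty((0,\infty)^{N+1})$, in the variables $(\theta,w)$, that equals one near the image of $\mathcal N$. Let $\theta^\flat$ and $\mu^\flat$ be its products with $\theta$ and with $\cP_{\{1^N\}^\perp}\mu$. These functions are bounded and belong to $L^2W^{1,6/5}$. By \eqref{admbounds},
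\begin{equation}\label{flat}
|\nabla\theta^\flat|^2+|\nabla\mu^\flat|^2\le C(1+\varrho)\zeta .
\end{equation}

By \eqref{gibbs}, the Jacobian of $(S,\rho)\mapsto(\theta,\mu)$ is a Hessian, hence symmetric. On the essential set, Taylor's formula therefore gives
\begin{align*}
(S-\bar S)D_t\bar\theta+(\rho-\bar\rho)\cdot D_t\bar\mu&=(\theta-\bar\theta)D_t\bar S+(\mu-\bar\mu)\cdot D_t\bar\rho+O(\cR),\\
p-\bar p&=(\theta-\bar\theta)\bar S+(\mu-\bar\mu)\cdot\bar\rho+O(\cR).
\end{align*}
We insert \eqref{mass} and \eqref{entropy} for the strong solution. Since $\bar r$ and $\bar J$ are orthogonal to $1^N$,
\[
I_2=-(\theta^\flat-\bar\theta)(\bar\sigma-\divv\bar\Phi)-(\mu^\flat-\bar\mu^\flat)\cdot(\bar r-\divv\bar J)+O(\cR).
\]
This also holds on the residual set, where both sides are $O(\cR)$. The fields $\bar\Phi$ and $\bar J$ are Lipschitz in $x$ and have zero normal trace. So we may integrate by parts, and $\int_\Omega(I_2+I_3)\le\int_\Omega I_4+C\cE$ with
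\[
I_4=I_3-(\theta^\flat-\bar\theta)\bar\sigma-(\mu^\flat-\bar\mu^\flat)\cdot\bar r-\bar\Phi\cdot\nabla(\theta^\flat-\bar\theta)-\bar J:\nabla(\mu^\flat-\bar\mu^\flat).
\]

\subsection{The dissipative terms}

On the essential set, $\theta X=\nabla\mu^\flat+\ell\,\nabla\theta$ modulo $1^N$. Put $Y=(\nabla v,\nabla\theta,\nabla\mu^\flat)$. The constitutive laws take the form
\[
(\St,-\Phi,-J)=LY,\qquad\theta\sigma=LY\cdot Y-r\cdot\mu .
\]
The matrix $L(\rho,\theta)$ is Lipschitz on $\mathcal N$, and
\[
LY\cdot Y=\St:\nabla v+\theta^{-1}\big(\kappa|\nabla\theta|^2+M(\nabla\mu^\flat+\ell\nabla\theta):(\nabla\mu^\flat+\ell\nabla\theta)\big).
\]
By (B4), the second part is uniformly positive definite in $(\nabla\theta,\nabla\mu^\flat)$, because $\mu^\flat\in\{1^N\}^\perp$. With $\vartheta=\theta/\bar\theta$ and $Z=Y-\vartheta\bar Y$, we obtain the identity
\[
I_4=-\vartheta^{-1}LZ\cdot Z-(L-\bar L)\bar Y\cdot Z+(\vartheta^{-1}r-\bar r)\cdot(\mu-\vartheta\bar\mu).
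\]
The last term is $O(\cR)$, and $|L-\bar L|\le C\cR^{1/2}$. The velocity component of $Z$ is $\nabla u+O(\cR^{1/2})$. Young's inequality gives, on the essential set,
\begin{equation}\label{I4}
I_4\le-c|\mathbb D_0u|^2-c\,\zeta1_{\rm res}+\alpha|\nabla u|^2+C_\alpha\cR ,
\end{equation}
with $c$ independent of $\alpha$.

On the residual set we drop $-\bar\theta\zeta_r\le0$ and find
\[
I_4\le-\bar\theta\Big(\frac{\St:\nabla v}\theta+\zeta\Big)+C\big(1+|r|+|\nabla u|+|\St|+|\Phi|+|J|+|\nabla\theta^\flat|+|\nabla\mu^\flat|\big).
\]
There $\Lambda+|r|\le C\cR$ and $|\St|^2\le C\Lambda\,\theta^{-1}\St:\nabla v$. By \eqref{admbounds} and \eqref{flat}, the last four terms are at most $C(\Lambda\zeta)^{1/2}$. Also $\theta^{-1}\St:\nabla v\geq c|\mathbb D_0u|^2-C$. So \eqref{I4} holds on the residual set as well.

We integrate \eqref{I4}, add \eqref{I1}, apply Korn's inequality and fix $\alpha$ small. This yields $\cE(t)\le\cE(0)+C\int_0^t\cE$. Gronwall's lemma proves Theorem \ref{thmws}. \qed

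\section{Proof of exponential relaxation}\label{secdecay}

By (E), $\bar\mu\perp\cZ$. The quantity $\cP_{\cZ^\perp}\int_\Omega\rho$ and the total energy are conserved. Hence $\cE=\bar\theta\int_\Omega(\bar S-S)$, and in the sense of distributions
\begin{equation}\label{Edecr}
\cE'\le-\bar\theta\,\cD,\qquad\text{where }\cD(t)=\int_\Omega\sigma\,dx .
\end{equation}
Also $\cE(t)\le\cE(0)$. By \eqref{b1}, all constants below are independent of time and of the solution.

Let $b(\varrho)=\varrho/(1+\varrho)$, and define $\varrho_*(t)$ by $b(\varrho_*)=b(\varrho)_\Omega$. The mass is fixed and $\|\varrho\|_\gamma$ is bounded, so $\varrho_*$ stays in a compact subset of $(0,\infty)$. Put
\[
G=|\varrho-\varrho_*|^2(1+\varrho)^{\gamma-2},\qquad\cV=\int_\Omega G\,dx .
\]

\begin{lemma}\label{lemstatic}
At almost every time with $\cD\le1$,
\begin{equation}\label{static}
\int_\Omega p\,(b(\varrho)-b(\varrho_*))\geq c\cV-C\cD,\qquad\cE\le C(\cV+\cD).
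\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: temperature and composition.} Let $\theta_*$ be a median of $\theta$ over $\Omega$. The Poincar\'e-Sobolev inequality gives
\begin{equation}\label{thetastar}
\|\ln(\theta/\theta_*)\|_6+\|\theta-\theta_*\|_6\le C\cD^{1/2}.
\end{equation}
Since $\int\varrho|\ln\theta|\le C$, the number $\theta_*$ stays in a compact subset of $(0,\infty)$. Fix $\phi\in C_c^1(0,\infty)$ equal to one near this set. Then $|\{\phi(\theta)\neq1\}|\le C\cD$ and $\|\nabla(\phi(\theta)w)\|_{6/5}^2\le C\cD$. As $W^{1,6/5}\subset L^2$, we get $\|w-w_\Omega\|_2^2\le C\cD$. Consequently
\begin{equation}\label{Abound}
\int_\Omega(F^2+F^6)\le C\cD,\qquad\text{where }F=|\ln(\theta/\theta_*)|+|\theta-\theta_*|+|w-w_\Omega| .
\end{equation}

\emph{Step 2: the pressure.} Let $\Pi(s)=p(R(s,w_\Omega),\theta_*)$. The $R_i$ are non-decreasing and sum to $s$. So $\Pi'\geq\theta_*/\max m+p_c'\geq c(1+s)^{\gamma-1}$. Since $b(\varrho)-b(\varrho_*)$ has mean zero,
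\[
\int_\Omega\Pi(\varrho)(b(\varrho)-b(\varrho_*))=\int_\Omega(\Pi(\varrho)-\Pi(\varrho_*))(b(\varrho)-b(\varrho_*))\geq c\cV .
\]
Moreover $|p-\Pi(\varrho)|\le C(F+F^4+\varrho F+|R(\varrho,w)-R(\varrho,w_\Omega)|)$. We claim that, for every $\alpha>0$,
\[
|p-\Pi(\varrho)|\,|b(\varrho)-b(\varrho_*)|\le\alpha G+C_\alpha(F^2+F^6).
\]
For $\varrho\in[\varrho_*/2,2\varrho_*]$ this follows from Young's inequality, since $R$ is Lipschitz there. For other $\varrho$ we have $G\geq c(1+\varrho^\gamma)$. We then use $\varrho F\le\alpha\varrho^{3/2}+C_\alpha F^3$ and
\[
|R(\varrho,w)-R(\varrho,w_\Omega)|\le\alpha(1+\varrho^\gamma)+C_\alpha F^2 .
\]
The latter holds by uniform continuity for bounded $\varrho$, and by $|R|\le\varrho$ for large $\varrho$. This proves the claim, and with \eqref{Abound} the first inequality in \eqref{static}.

\emph{Step 3: the distance to equilibrium.} Put $\delta=\cV+\cD$. Since $\cE$ is bounded, it suffices to treat small $\delta$. Let $\rho_*=R(\varrho_*,w_\Omega)$. For a small fixed $\alpha_0>0$, let $\Omega_0=\{F+|\varrho-\varrho_*|\le\alpha_0\}$. By \eqref{Abound} and the definition of $\cV$,
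\begin{equation}\label{near}
\int_\Omega\varrho|v|^2+\int_{\Omega_0}|(\rho,\theta)-(\rho_*,\theta_*)|^2+\int_{\Omega\setminus\Omega_0}(1+\varrho^\gamma+\theta^4+|S|)\le C\delta .
\end{equation}
Here we used $\int\varrho|v|^2\le C\|v\|_6^2$ and $\varrho|\ln\theta|\le C(1+\varrho^{3/2}+F^3)$. So the values of $\cP_{\cZ^\perp}\rho$ and $\varrho e$ at $(\rho_*,\theta_*)$ differ from their equilibrium values by $O(\delta^{1/2})$.

Take any sequence of solutions and times with $\delta\to0$. Every limit point of $(\rho_*,\theta_*)$ is a compatible state, and $(\rho,\theta)$ converges to it in measure along a subsequence. By Fatou's lemma, $\zeta_r$ vanishes there. By (E), this state is $(\bar\rho,\bar\theta)$. Hence, for small $\delta$ and $\alpha_0$, the inequality in (E) holds on $\Omega_0$, and $|\Omega_0|\geq|\Omega|/2$. With \eqref{near} it gives $|\cP_\cZ\mu(\rho_*,\theta_*)|^2\le C\delta$.

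The map $(\rho,\theta)\mapsto(\cP_{\cZ^\perp}\rho,\,\varrho e,\,\cP_\cZ\mu/\theta)$ has an injective differential at equilibrium. Indeed, a variation in its kernel satisfies $d\rho\in\cZ$, $d\varrho=0$ and $dE=-\ef\cdot d\rho$. It follows that $0=d\rho\cdot d(\mu/\theta)=dU\cdot d\mathbf z$, so $dU=0$ by \eqref{hess}. Therefore $|(\rho_*,\theta_*)-(\bar\rho,\bar\theta)|^2\le C\delta$. Together with \eqref{near}, this gives $\cE\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdecay}]
Let $\psi=\cB(b(\varrho)-b(\varrho_*))$ and $\mathcal C=\int_\Omega\varrho v\cdot\psi$. By \eqref{coerc},
\[
|\mathcal C|\le C\|\sqrt\varrho\,v\|_2\|\psi\|_6\le C\cE^{1/2}\|b(\varrho)-b(\bar\varrho)\|_2\le C\cE .
\]
The gradient of $\psi$ is bounded in every $L^q(\Omega)$ with $q<\infty$, and $\|\nabla\psi\|_2^2\le C\cV$. Equation \eqref{renorm} extends to our $b$, because $b$ and $\varrho b'$ are bounded. It gives $\|\partial_t\psi\|_6\le C\|v\|_{H^1}$. Since $p\in L^q(Q_T)$ for some $q>1$, we may use $\psi$ in \eqref{wmom}:
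\[
\mathcal C'=\int_\Omega p\,(b(\varrho)-b(\varrho_*))+\int_\Omega(\varrho v\cdot\partial_t\psi+\varrho v\otimes v:\nabla\psi)-\int_\Omega\St:\nabla\psi .
\]
As $\gamma>3/2$, the second integral is bounded in modulus by $C\|v\|_{H^1}^2\le C\cD$.

If $\cD\le1$, then \eqref{thetastar} bounds the third integral by
\[
C\|\nabla v\|_2\big(\|\nabla\psi\|_2+\|\theta-\theta_*\|_4\|\nabla\psi\|_4\big)\le C(\cD\cV)^{1/2}+C\cD .
\]
Lemma \ref{lemstatic} then gives $\mathcal C'\geq c\cE-C\cD$. If $\cD>1$, the same inequality holds, because $\cE$ and the first integral are bounded and the third is $O(\cD^{1/2})$.

For small $\alpha>0$, the functional $\mathcal F=\cE-\alpha\mathcal C$ lies between $\cE/2$ and $2\cE$. By \eqref{Edecr}, it satisfies $\mathcal F'\le-c\mathcal F$. Since $\mathcal F\le2\cE(0)$ almost everywhere, the theorem follows.
\end{proof}

\end{document}
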